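# Open surjections and effective descent for $n$-topoi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open surjections are known to be of effective descent for locales and for sheaves of sets. We show that they are of effective descent for $n$-topoi, for every finite $n$. It follows that $n$-stacks and cohomology descend along them. We obtain this by pulling a surjection back along contractible covers until it splits over a profinite cover.

## 1. Introduction

A basic question about a map $f:Y\to X$ is whether objects over $X$ can be recovered from objects over $Y$ with gluing data on the Čech nerve $Y_\bullet$. Here $Y_m=Y\times_X\cdots\times_XY$ has $m+1$ factors. When they can, $f$ is said to be of *effective descent* for those objects.

In low dimensions the answer is classical. Joyal and Tierney [JT] proved that locales and sheaves of sets descend along open surjections. This theorem underlies their representation of topoi by localic groupoids. Proper surjections were treated in [Ve] and [MV]. Plewe [Pl] treated the triquotient maps of locales, which include both classes. Descent of Grothendieck topoi along open surjections is closely related to Moerdijk's stability theorem [Mo], and we claim no novelty for that case.

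In higher dimensions the results known to us need local sections or a base change theorem for cohomology. They apply to separated proper surjections [De], [Ha], and to locally contractible ones, for which base change is proved in [MW]. A general open surjection has neither property. To our knowledge it has remained open whether the Joyal–Tierney descent theorem holds in higher dimensions, even for abelian cohomology.

We prove that it holds in every finite dimension. Let $\mathbf{Top}_n$ be the $\infty$-category of $n$-topoi, so that $n=0$ gives locales and $n=1$ gives Grothendieck topoi. Our main result, Theorem 7.1, says that for every open surjection of $n$-topoi the functor
$$(\mathbf{Top}_n)_{/X}\longrightarrow \lim_{[m]\in\Delta}(\mathbf{Top}_n)_{/Y_m}\tag{1}$$
is an equivalence. The same holds for triquotient maps of locales and for proper surjections of topoi, with no separation hypothesis. Truncated stacks and cohomology therefore descend along all these maps (Corollary 7.2). They also descend along open surjections of arbitrary topological spaces (Theorem 7.3). The restriction to finite $n$ is necessary (Example 7.4).

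The method has a parallel in Paoli's semistrictification of connected $n$-types [Pa]. She pulls a structure back along free covers, one direction at a time and without changing its homotopy type, until certain maps acquire sections. Stability under pullback ensures that no step undoes an earlier one. We apply a similar scheme to the base of a surjection, with one free cover for each choice needed to construct a point of a fibre. No theorem of [Pa] is used.

Other ingredients also have precedents. The successive finite refinements of Section 6 follow Michael's construction of compact subsets in complete spaces [Mi]. Lemma 5.2 is a variant of the generic enumerations of [JT] and [JM]. Proposition 4.5 is a form of the localic covers in [JM] and [SAG, §A.4]. The site used for fibre products in the Appendix appears for ordinary topoi in [Il].

## 2. Plan of the paper and overview of the proof

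Given an open surjection $f:Y\to X$, we construct locales $L,W,Z$ and a composite
$$Z\xrightarrow{\ q\ }W\xrightarrow{\ p\ }L\xrightarrow{\ \ell\ }X$$
which factors through $f$. The maps $\ell$ and $p$ are *contractible* (Definition 4.1), and $q$ is a *profinite cover* (Definition 6.1). The steps are as follows.

a) Contractible maps and profinite covers are of effective descent (Propositions 4.4 and 6.2).

b) Every $n$-topos has a contractible cover by a locale (Proposition 4.5). With Lemma 3.4, this reduces the problem to maps of locales.

c) Closed shrinkings of open covers can be adjoined freely by contractible maps (Lemmas 5.1 and 5.2).

d) Iterating c) splits any triquotient map over a profinite cover (Theorem 6.4).

Section 3 contains the general tools, and Section 7 assembles the proof. Section 8 lists remaining questions. Four technical proofs are placed in the Appendix.

## 3. Topos-theoretic techniques

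### 3.1. Conventions

We identify an $\infty$-topos $X$ with its $\infty$-category of sheaves, and write $X_{\le k}$ for its $k$-truncated objects. Epimorphism means effective epimorphism. We write $\mathcal P(C)$ for presheaves of spaces and $y$ for the Yoneda embedding. The following facts are standard.

- **(T1)** $\mathbf{Top}_\infty$ has small limits and colimits. A colimit is the limit of the underlying $\infty$-categories along inverse images. A cofiltered limit is their limit along direct images [HTT, §6.3].
- **(T2)** $\mathbf{Top}_n$ is the reflective subcategory of $n$-localic $\infty$-topoi. The reflection $X\to X^{(n)}$ is characterized by inducing an equivalence on $(n-1)$-truncated objects. An $n$-localic $\infty$-topos consists of the sheaves on a small site of $(n-1)$-truncated objects [HTT, §6.4.5].
- **(T3)** The totalization of a cosimplicial object of $X_{\le k}$ is a finite limit.
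- **(T4)** A union of opens $U_i$ is the colimit of the opens $U_S=\bigwedge_{i\in S}U_i$, for $S$ finite and nonempty.

**Lemma 3.1.** *Let $A$ be a poset in which any two principal down-sets meet in a disjoint union of principal down-sets. Then $\mathcal P(A)$ is the locale of down-sets of $A$.*

**Proof.** A principal down-set has no proper covering sieve, so evaluation on it preserves colimits of sheaves. The Čech nerve of a cover by principal down-sets consists of coproducts of such. They therefore generate the sheaves under colimits, and [HTT, 5.1.6.11] applies. $\square$

### 3.2. Open surjections and base change

**Definition 3.2.** A geometric morphism $f:Y\to X$ is *surjective* if every map $f^*:\mathrm{Sub}(U)\to\mathrm{Sub}(f^*U)$ is injective. It is *open* if these maps have left adjoints $\exists$ which commute with pullback in $U$.

A map of locales is *triquotient* [Pl] if there is a map $f_\#$ from opens of $Y$ to opens of $X$ which preserves directed joins and satisfies
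$$f_\#(V\wedge f^*U)=f_\#V\wedge U,\qquad f_\#(V\vee f^*U)=f_\#V\vee U.\tag{2}$$

Since $\mathrm{Sub}(U)=\mathrm{Sub}(\tau_{\le0}U)$, the first two notions are the usual ones for the underlying morphism of Grothendieck topoi. A surjection reflects epimorphisms. Applying this to iterated diagonals shows that it reflects equivalences between truncated objects.

For $f$ open and $V\to f^*U$ any map, $\exists V\subseteq U$ denotes $\exists$ applied to the image. Then $Y_{/V}\to X_{/\exists V}$ is an open surjection.

Equations (2) give $f_\#0=0$ and $f_\#1=1$. Open surjections of locales are triquotient with $f_\#=\exists$. Proper surjections are triquotient with $f_\#=f_*$.

Consider $f:Y\to X$ and $g:X'\to X$. Maps $V\to f^*U$ and $V'\to g^*U$ determine an object $V\times_UV'$ of $Y\times_XX'$, which we call a *rectangle*. The next three lemmas are proved in the Appendix.

**Lemma 3.3.** *Every object of $Y\times_XX'$ is a colimit of rectangles.*

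**Lemma 3.4.** *Open surjections of $\infty$-topoi are stable under base change.*

**Lemma 3.5.** *If $X'\to X$ lies in $\mathbf{Top}_n$ and $F$ is an $\infty$-topos over $X$, then $(F\times_XX')^{(n)}\simeq F^{(n)}\times_XX'$.*

### 3.3. Effective descent

A morphism is *of effective descent in* $\mathbf{Top}_n$ if (1) is an equivalence. The target of (1) consists of the cartesian maps of simplicial objects $F_\bullet\to Y_\bullet$.

Passing to slices shows that these morphisms are stable under base change. By [LZ, Lemma 3.1.2] they are closed under composition, and $f$ is of effective descent whenever some composite $fh$ is.

**Lemma 3.6.** *A morphism $Y\to X$ of $\mathbf{Top}_n$ is of effective descent if the following hold.*

*(a) For every base change $Y'\to X'$ and every finite $k$, the functor $X'_{\le k}\to\lim_m(Y'_m)_{\le k}$ is an equivalence.*

*(b) For every cartesian $F_\bullet\to Y_\bullet$, the colimit $F$ of $F_\bullet$ in $\mathbf{Top}_\infty$ is preserved by $-\times_XY$.*

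**Proof.** The left adjoint of (1) sends $F_\bullet$ to $F^{(n)}$. Its counit is invertible by (a), (T1) and (T2). The simplicial object $F_\bullet\times_XY\simeq F_{\bullet+1}$ is split, with colimit $F_0$. So (b) gives $F_0\simeq F\times_XY$. Lemma 3.5 then gives $F_0\simeq F^{(n)}\times_XY$, so the unit is invertible. $\square$

## 4. Contractible morphisms

We now introduce the covers along which we shall pull back. One should think of maps whose fibres are contractible and locally contractible. Their useful feature is that infinitely many of them can be combined.

### 4.1. Definition and closure properties

**Definition 4.1.** A geometric morphism $p$ is *locally contractible* if $p^*$ has a left adjoint $p_!$ satisfying the projection formula
$$p_!(G\times_{p^*B}p^*A)\simeq p_!G\times_BA.$$
It is *contractible* if moreover $p_!1\simeq1$, or equivalently if $p^*$ is fully faithful.

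Both classes are closed under composition, and open inclusions are locally contractible. A contractible morphism is an open surjection, with $\exists V$ the image of $p_!V\to U$.

**Theorem 4.2** (Martini–Wolf [MW, §5.3]). *Let $p$ be locally contractible. Let $p'$ be its base change along $g$, and let $g'$ be the other projection. Then $p'$ is locally contractible and the canonical map $p'_!g'^*\to g^*p_!$ is invertible.*

In particular, contractible morphisms are stable under base change.

**Lemma 4.3.** *Let $W=\lim W_i$ be a directed inverse limit with contractible transition maps $p_{ji}$. Then each projection $p_i:W\to W_i$ is contractible. Hence the fibre product of any set of contractible morphisms to $X$ is contractible.*

**Proof.** Use (T1). Since the functors $p_{ji}^*$ are fully faithful, the family $(p_{ji}^*A)_{j\ge i}$ is compatible with direct images. It has the universal property of $p_i^*A$. Thus $p_i^*$ is fully faithful and preserves limits, so it has a left adjoint, and $p_{i!}p_j^*\simeq p_{ji!}$.

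Every $G\in W$ is the colimit of the objects $p_j^*p_{j*}G$. For these objects the projection formula for $p_i$ is the one for $p_{ji}$. Both sides preserve colimits in $G$, so it holds in general. Finally, a fibre product is the directed limit of its finite subproducts. $\square$

### 4.2. Descent along contractible morphisms

**Proposition 4.4.** *A contractible morphism of $n$-topoi is of effective descent in $\mathbf{Top}_n$.*

**Proof.** Let $F_\bullet$ be any groupoid object in $\mathbf{Top}_\infty$ with contractible face maps, and let $r:F_0\to F$ be the map to its colimit. By Theorem 4.2, the functors $d_0^*$ have left adjoints satisfying the Beck–Chevalley condition. Under this hypothesis, [HA, 4.7.5.2] says that $r^*$ is monadic and $r^*r_!\simeq d_{0!}d_1^*$.

After applying the conservative functor $r^*$, the projection formula for $r$ and the relation $r_!1\simeq1$ become those for $d_0$. So $r$ is contractible, and $F$ is the reflective subcategory of $F_0$ with reflection $d_{0!}d_1^*$.

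For the Čech nerve of a contractible $p:W\to X$, Theorem 4.2 gives $d_{0!}d_1^*\simeq p^*p_!$. Its colimit is therefore $X$. This proves condition (a) of Lemma 3.6.

For (b), take any $F'\to F$ and mark base changes by primes. Both $\operatorname{colim}F'_\bullet$ and $F'$ are reflective subcategories of $F'_0$. Their reflections are related by a canonical map
$$d'_{0!}d'^*_1\to r'^*r'_!.$$
On a rectangle $V\times_UV'$ in $F_0\times_FF'$, both sides are $(r^*r_!V)\times_UV'$, by Theorem 4.2 and the projection formulas. Both sides preserve colimits, so they agree by Lemma 3.3. Hence $\operatorname{colim}F'_\bullet\simeq F'$. Taking $F'=F\times_XW$ gives (b). $\square$

**Proposition 4.5.** *Every $n$-topos receives a contractible morphism from a locale.*

The proof is in the Appendix.

## 5. Free shrinkings of open covers

On a paracompact space, every open cover can be shrunk to a locally finite closed cover. On a general locale we adjoin such a shrinking freely.

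A family of closed sublocales of $W$ is a *locally finite closed cover* if, on each member of some open cover of $W$, all but finitely many are empty and the remaining ones cover. This notion is stable under pullback. We use the same symbol for a sublocale and for its inverse images.

**Lemma 5.1.** *Let $(U_i)_{i\in I}$ be an open cover of a locale $X$. There are a contractible map of locales $X'\to X$ and a locally finite closed cover $(C_i)$ of $X'$ with $C_i\subseteq U_i$.*

**Proof.** Let $A$ be the poset of nonempty finite subsets of $I$, and let $B_S$ be the principal down-set of $S$. By Lemma 3.1, $X\times\mathcal P(A)=\mathrm{Fun}(A^{op},X)$ is a locale. Its projection to $X$ is locally contractible, because colimits in $X$ are universal.

Let $X'$ be the open $\bigvee_SU_S\times B_S$. As an object of $\mathrm{Fun}(A^{op},X)$ it is $S\mapsto U_S$. So $p:X'\to X$ is locally contractible, and $p_!1=\operatorname{colim}_SU_S=1$ by (T4).

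Let $C_i\subseteq X'$ be the complement of the open given by $\{S:i\notin S\}$. On $U_S\times B_S$ the $C_i$ with $i\notin S$ are empty, and the others cover. It follows also that $C_i\subseteq U_i$. $\square$

We also need a sequence of shrinkings which returns to every index infinitely often. No countability assumption is made on $I$.

**Lemma 5.2.** *In the same situation, there is a contractible map of locales $X''\to X$ carrying, for each $k\ge0$, a locally finite closed cover $(C_{k,i})_{i\in I}$ and opens $O_{k,i}$ such that*

*(i) $C_{k,i}\subseteq U_i$;*

*(ii) $O_{k,i}$ is disjoint from $C_{k,i'}$ for $i'\ne i$;*

*(iii) $U_i=\bigvee_{k\ge j}O_{k,i}$ for all $i$ and $j$.*

**Proof.** Let $p:P\to X$ be the fibre product of countably many copies of $X'$. It is contractible by Lemma 4.3. Let $C_{k,i}$ and $O_{k,i}$ be the inverse images of $C_i$ and $U_i\times B_{\{i\}}$ from the $k$th factor. Then (i) and (ii) hold.

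Put $E_{j,i}=\bigvee_{k\ge j}O_{k,i}$, and let $X''\subseteq P$ be the sublocale defined by (iii). Its sheaves are the objects of $P$ which are local for all base changes of the inclusions $E_{j,i}\to p^*U_i$. It suffices to show that $p_!$ inverts these base changes. For then $p^*$ takes values in $X''$, and the restriction of $p_!$ satisfies Definition 4.1.

Call an open of $P$ *basic* if it is cut out by an open $U\subseteq X$ and by conditions $B_{S_k}$ in finitely many factors $k\in J$, where $U\le U_{S_k}$. For such an open $B$, Lemma 4.3 gives $p_!B=U$. Basic opens form a basis closed under binary meets. By (T4), those with $U\le U_i$ generate the objects over $p^*U_i$ under colimits.

Fix such a $B$. Then $B\wedge E_{j,i}$ is the union of the opens $B\wedge O_{k,i}$, over the infinitely many $k\ge j$ with $k\notin J$ or $i\in S_k$. All their finite intersections are basic with the same $U$. So (T4) gives $p_!(B\wedge E_{j,i})\simeq U\simeq p_!B$. $\square$

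## 6. Splitting a triquotient map

### 6.1. Profinite covers

**Definition 6.1.** A map of locales $q:Z\to W$ is a *profinite cover* if it is the projection from a closed sublocale of $W\times K$, for a profinite set $K$, and $q_*0=0$.

**Proposition 6.2.** *A profinite cover is of effective descent in $\mathbf{Top}_n$ for every finite $n$.*

**Proof.** Closed immersions and the map $K\to *$ are proper in the sense of [HTT, §7.3]; see 7.3.2.12 and 7.3.4.11 there. So direct image along $q$, or along any of its fibre powers, commutes with all base changes.

Let $q:Z\to W$ now denote any base change of the given map. It is surjective. Indeed, suppose $A\subseteq U$ and $q^*A=q^*U$. Over the closed complement of $A$ in $W_{/U}$ the topos $Z$ is empty, so there $0=q_*0=1$. Thus $A=U$.

The functor $W_{\le k}\to\lim(Z_m)_{\le k}$ has right adjoint $\mathrm{Tot}\,q_{\bullet*}$. By (T3) and properness, this adjunction commutes with base change along $q$. After that base change $q$ has a section, so the unit and counit become invertible. They are therefore invertible, by surjectivity. This proves (a) of Lemma 3.6.

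For an $\infty$-topos $F$ over $W$, (T1) identifies $F\times K$ with the $F$-valued presheaves on the clopens of $K$ which take finite disjoint unions to products. Inverse images in the variable $F$ act objectwise. Let $O$ be the open complement of $Z$. Then $F\times_WZ$ consists of those $G$ for which $G\times O\to O$ is invertible. This description commutes with limits along inverse image functors. So $-\times_WZ$ preserves all colimits, which proves (b). $\square$

### 6.2. Tasks and responses

Fix a triquotient map $f:Y\to X$. Informally, a point of $Y$ over $x$ is a decreasing sequence of opens which eventually enters a member of each cover and is compatible with $x$. We regard each of these requirements as a task, and work on finitely many sequences at once.

For a finite set $\mathcal V$ of opens of $Y$, put $[\mathcal V]=f_\#(\bigvee\mathcal V)$. Each *task* $D$ has a domain $U_D\subseteq X$. A *response* to $D$ at $\mathcal V$ is a pair $(\mathcal V',U')$. Here $\mathcal V'$ is a finite set of opens, each contained in a member of $\mathcal V$, and $U'\le[\mathcal V']$. The pair must also satisfy the condition attached to $D$ below.

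1. Each set $\mathcal A$ of opens of $Y$ is a task with domain $X$. Every member of $\mathcal V'$ contained in $\bigvee\mathcal A$ must be contained in a member of $\mathcal A$.
2. Each open $B\subseteq X$ gives a task $B^+$ with domain $B$. Every member of $\mathcal V'$ must be contained in $f^*B$.
3. Each open $B\subseteq X$ gives a task $B^-$ with domain $X$. Either $U'\le B$, or no member of $\mathcal V'$ is contained in $f^*B$.

**Lemma 6.3.** *The opens $U'$ of the responses to $D$ at $\mathcal V$ cover $[\mathcal V]\wedge U_D$.*

**Proof.** For $\mathcal A$, choose a finite subset $\mathcal A_0$. Replace each $V\in\mathcal V$ with $V\le\bigvee\mathcal A$ by the opens $V\wedge A$, for $A\in\mathcal A_0$. Keep the other members, and put $U'=[\mathcal V']$. As $\mathcal A_0$ varies, the opens $\bigvee\mathcal V'$ have directed join $\bigvee\mathcal V$, which $f_\#$ preserves.

For $B^+$, intersect each member with $f^*B$ and use the first equation of (2).

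For $B^-$, let $\mathcal V_0$ consist of the members not contained in $f^*B$. The second equation of (2) gives $[\mathcal V]\le[\mathcal V_0]\vee B$. So the responses $(\mathcal V_0,[\mathcal V_0])$ and $(\mathcal V,[\mathcal V]\wedge B)$ suffice. $\square$

### 6.3. The splitting theorem

**Theorem 6.4.** *For a triquotient map of locales $f:Y\to X$, there are a contractible map of locales $p:W\to X$, a profinite cover $q:Z\to W$, and a map $h:Z\to Y$ with $fh=pq$.*

**Proof.** *Construction of $W$.* Apply Lemma 5.2 to the cover $(U_D)$ indexed by all tasks. This gives $W_0\to X$, with sublocales $C_{k,D}$ and $O_{k,D}$.

We construct contractible maps $W_{k+1}\to W_k$ and a tree with levels $T_k$. Each $t\in T_k$ carries a finite set $\mathcal V_t$ of opens of $Y$ and a closed sublocale $C_t\subseteq[\mathcal V_t]$ of $W_k$. The family $(C_t)_{t\in T_k}$ is to be a locally finite closed cover. At the root take $\mathcal V_t=\{Y\}$ and $C_t=W_0$.

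Given level $k$, consider $t\in T_k$ and a task $D$. By Lemma 6.3, $W_k$ is covered by the complement of $C_t\cap C_{k,D}$ together with the opens $U'$ of the responses $s=(\mathcal V',U')$ to $D$ at $\mathcal V_t$. Apply Lemma 5.1 to this cover, obtaining closed sublocales $C'_s\subseteq U'$.

Let $W_{k+1}$ be the fibre product over $W_k$ of the resulting locales, for all pairs $(t,D)$. The children of $t$ are the triples $(t,D,s)$, with
$$\mathcal V_{(t,D,s)}=\mathcal V',\qquad C_{(t,D,s)}=C_t\cap C_{k,D}\cap C'_s.$$
These form a locally finite closed cover. By Lemma 4.3, $W=\lim W_k$ is contractible over $X$.

*Construction of $Z$.* Let $I_k$ be the set of tuples $\tau=(t;V_0\ge\dots\ge V_k)$ with $t\in T_k$, where $V_j$ belongs to the set carried by the ancestor of $t$ at level $j$. Write $C_\tau=C_t$ and $V_\tau=V_k$.

Let $K$ be the product of the one-point compactifications of the discrete sets $I_k$. Let $K_\tau\subseteq K$ be the clopen set of sequences which begin with the initial segments of $\tau$. By local finiteness, the sublocales
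$$Z^k=\bigcup_{\tau\in I_k}C_\tau\times K_\tau\subseteq W\times K$$
are closed. They decrease with $k$. Put $Z=\bigcap_kZ^k$.

If $C_t$ is nonempty then so is $\mathcal V_t$, because $f_\#0=0$. Such a $t$ therefore occurs in some $\tau$. Hence an open $U\subseteq W$ with $U\times K$ disjoint from $Z^k$ is empty. By compactness of $K$, the open $q_*0$ is a join of such opens. So $q:Z\to W$ is a profinite cover.

*Construction of $h$.* For each $k$, the opens $Z_\tau=Z\cap(W\times K_\tau)$ with $\tau\in I_k$ partition $Z$. Each partition refines the previous one, and $Z_\tau$ lies over $C_\tau$. Define
$$h^*V=\bigvee\{Z_\tau:V_\tau\le V\}.$$
This preserves the top element. It preserves binary meets, since $Z_\tau$ and $Z_{\tau'}$ are disjoint unless one of $\tau,\tau'$ extends the other.

Parts (ii) and (iii) of Lemma 5.2 give the following statement.

$(*)$ *For every $\tau$ and $D$, the open $Z_\tau\wedge U_D$ is covered by the $Z_{\tau'}$ for which $\tau'$ extends $\tau$ and ends with a response to $D$.*

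If $V_\tau\le\bigvee\mathcal A$, then $(*)$ for $\mathcal A$ gives $Z_\tau\le\bigvee_{A\in\mathcal A}h^*A$. So $h^*$ preserves all joins, and $h$ is a map of locales.

Next, $(*)$ for $B^+$ gives $(pq)^*B\le h^*f^*B$. Conversely, suppose $V_\tau\le f^*B$. An extension $\tau'$ ending with a response to $B^-$ has $V_{\tau'}\le f^*B$, so that response has $U'\le B$. Thus $Z_{\tau'}$ lies over $B$, and by $(*)$ so does $Z_\tau$. Therefore $fh=pq$. $\square$

## 7. The descent theorem

### 7.1. Topoi

**Theorem 7.1.** *Let $0\le n<\infty$. The following are of effective descent in $\mathbf{Top}_n$:*

*(i) triquotient maps of locales;*

*(ii) open surjections of $n$-topoi;*

*(iii) for $n\ge1$, proper surjections of Grothendieck topoi in the sense of* [MV].

**Proof.** We use the closure properties of §3.3.

(i) In Theorem 6.4, the map $fh=pq$ is of effective descent by Propositions 4.4 and 6.2. Hence so is $f$.

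(ii) By Proposition 4.5, choose contractible morphisms from locales $L\to X$ and $M\to Y\times_XL$. By Lemma 3.4, $M\to L$ is an open surjection of locales. So $M\to L\to X$ is of effective descent, by (i) and Proposition 4.4. It factors through $f$.

(iii) Choose $L$ as before. By [MV], $Y\times_XL\to L$ is a proper surjection, and it factors as a hyperconnected morphism followed by a proper surjection of locales. The first factor is an open surjection and the second is triquotient. So $Y\times_XL\to X$ is of effective descent, and hence so is $f$. $\square$

**Corollary 7.2.** *For $f$ as in Theorem 7.1 and every finite $k$, we have $X_{\le k}\simeq\lim_m(Y_m)_{\le k}$. For every abelian sheaf $A$ on $X$ there is a spectral sequence*
$$E_1^{m,j}=H^j(Y_m,A)\Longrightarrow H^{m+j}(X,A).$$

**Proof.** Enlarge $n$ so that $n>k$. By Theorem 7.1, $X$ is the colimit of $Y_\bullet$ in $\mathbf{Top}_n$. Now use (T1) and (T2). For the spectral sequence, take sections of the Eilenberg–Mac Lane objects $K(A,k)$ for all $k$. $\square$

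In particular, the cohomology of a topos is that of the nerve of the localic groupoid obtained from any open surjection from a locale.

### 7.2. Topological spaces

Fibre products of spaces differ from those of locales, so spaces need a separate proof. The existence of points makes it short.

**Theorem 7.3.** *Corollary 7.2 holds for every open continuous surjection $f:Y\to X$, with $Y_\bullet$ formed in topological spaces.*

**Proof.** For an open $V\subseteq Y$, let $V_\bullet$ be the Čech nerve of $V\to fV$. For a $k$-truncated descent datum $G_\bullet$, put $\Psi(V)=\mathrm{Tot}\,\Gamma(V_\bullet,G_\bullet)$. As $V$ runs over the neighbourhoods of a point $v$, the sets $V_m$ form a neighbourhood basis of $(v,\dots,v)$. So (T3) gives
$$\operatorname*{colim}_{V\ni v}\Psi(V)\simeq(G_0)_v.\tag{3}$$

*Full faithfulness.* For a $k$-truncated sheaf $G$ on $X$, let $\underline G(T)=\Gamma(T,G)$ for spaces $T$ over $X$. Let $G^+$ be its sheafification, in a larger universe, for jointly surjective families of open maps. We prove $\underline G\simeq G^+$ for all $X$ and $G$, by induction on $k\ge-2$. The first case is trivial.

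The inductive hypothesis, applied to sheaves of paths, shows that $\underline G\to G^+$ is a monomorphism. Let $s$ be a section of $G^+$; after changing the base we may assume it lies over $X$. It belongs to $\underline G$ over some open surjection $f:Y\to X$. It thus gives a point of $\Psi(Y)$ for the datum pulled back from $G$.

By (3), each $v\in Y$ has a neighbourhood $V$ and a section $t\in G(fV)$ with the same image as $s$ in $\Psi(V)$. Since $G^+$ satisfies descent along $V\to fV$, we get $s|_{fV}\simeq t$. So $s$ lies in $G$ locally on $X$, and hence globally.

*Effectivity.* Given $G_\bullet$, let $G=\mathrm{Tot}\,f_{\bullet*}G_\bullet$. The datum determines compatible sheaves $G_T$ on all spaces $T\to X$ which lift to $Y$. Then $\Psi(V)$ is the limit of the spaces $\Gamma(T,G_T)$ over the sieve generated by $V$.

This sieve pulls back to a covering sieve on every $T$ over $fV$. By the first part, $G(fV)=\Psi(f^{-1}fV)\to\Psi(V)$ is therefore an equivalence. By (3), $f^*G\to G_0$ is an equivalence on stalks. Both sheaves are truncated, so it is an equivalence. $\square$

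**Example 7.4.** Both theorems fail without truncation. Take the open surjection $f:\mathbb R^{\mathbb N}\to X=(\mathbb R/\mathbb Z)^{\mathbb N}$. Let $x_j\in H^1(X,\mathbb Z)$ be the coordinate classes, and let $E$ be the colimit of the sheaves
$$K(\mathbb Z,0)\xrightarrow{x_1}K(\mathbb Z,1)\xrightarrow{x_2}K(\mathbb Z,2)\to\cdots.$$
Each map becomes null after applying $f^*$, so $f^*E\simeq1$. But $\Gamma(X,-)$ preserves filtered colimits [HTT, 7.3.1.5, 7.3.4.11], and $x_1\cdots x_j\ne0$ for all $j$. So $E\not\simeq1$, and $f^*$ is not even conservative.

## 8. Questions for further study

**a)** Which maps of locales are of effective descent in $\mathbf{Top}_n$ for every finite $n$? Theorem 7.1 gives only a sufficient condition.

**b)** Does Theorem 7.3 extend to triquotient maps of spaces? Theorem 6.4 does not answer this, because the locale of Lemma 5.2 may have no points.

**c)** Which open surjections are of descent for untruncated sheaves? The proof of Proposition 4.4 shows that contractible ones are. By the recent result [Sh] that every $\infty$-topos has a site, the proof of Proposition 4.5 also applies to all $\infty$-topoi. The obstruction in our argument is thus confined to the profinite cover.

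## 9. Appendix

***Proof of Lemma 3.3.*** Put $P=Y\times_XX'$. Choose small dense full subcategories $C_X,C_Y,C_{X'}$, closed under finite limits, with $f^*C_X\subseteq C_Y$ and $g^*C_X\subseteq C_{X'}$. Let $\mathcal C$ be the $\infty$-category of triples $(V,U,V')$ from these subcategories, equipped with maps $V\to f^*U$ and $V'\to g^*U$.

The rectangle functor $\mathcal C\to P$ is left exact, so it extends to an inverse image functor $\mathcal P(\mathcal C)\to P$ [HTT, 6.1.5.2]. Factor this as a left exact localization $\mathcal P(\mathcal C)\to P'$ followed by a conservative functor $P'\to P$. Consider the left exact functors
$$aV=(V,1,1),\qquad a'V'=(1,1,V'),\qquad bU=(f^*U,U,g^*U).$$

By conservativity, $a$ and $a'$ induce inverse image functors $Y\to P'$ and $X'\to P'$, and the maps $af^*\leftarrow b\to a'g^*$ become invertible in $P'$. The universal property of $P$ gives a section $P\to P'$. The natural decomposition
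$$(V,U,V')\simeq aV\times_{af^*U}bU\times_{a'g^*U}a'V'$$
shows that $P'\to P\to P'$ is also the identity. So $P$ is a localization of $\mathcal P(\mathcal C)$. $\square$

***Proof of Lemma 3.4.*** Keep this notation, with $f$ an open surjection. Define $\sigma:\mathcal C\to X'$ by
$$\sigma(V,U,V')=V'\times_{g^*U}g^*\exists V.$$
Say that a sieve covers if $\sigma$ sends each of its pullbacks to a jointly epimorphic family. This is a Grothendieck topology. Let $Q$ be its $\infty$-topos of hypercomplete sheaves. Consider:

1. families $(V_i,U,V')\to(V,U,V')$ or $(V,U,V'_i)\to(V,U,V')$ coming from jointly epimorphic families;
2. maps $(V\times_{f^*U}f^*U_1,\,U_1,\,V')\to(V,U,V')$;
3. maps $(V,\,U_1,\,V'\times_{g^*U}g^*U_1)\to(V,U,V')$.

Each class is stable under pullback. They are covers because $\exists$ commutes with joins, pullbacks and images, respectively. Classes 2 and 3 are also closed under diagonals. Their members are thus $\infty$-connected, hence invertible in $Q$. They include $b\to a'g^*$ and $b\to af^*$.

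By class 1, the functors $a$ and $a'$ preserve covers. Since $Q$ is hypercomplete, they define geometric morphisms to $Y$ and $X'$ [HTT, 6.5.2.19]. These agree over $X$, so we obtain $Q\to P$.

Suppose $A\subseteq V'\in C_{X'}$ becomes invertible in $Q$. Then the maps to $a'V'$ whose third component factors through $A$ form a covering sieve. Since $\sigma(a'V')=V'$, we get $A=V'$. So $Q\to X'$ is surjective, and therefore so is $f':P\to X'$.

For openness, let $A\subseteq f'^*U'$. Cover $A$ by rectangles $R_i=V_i\times_{U_i}V'_i$ of $Y\times_XX'_{/U'}$, and put $\sigma_i=\sigma(V_i,U_i,V'_i)$. The morphism $P_{/R_i}\to X'_{/\sigma_i}$ is a base change of $Y_{/V_i}\to X_{/\exists V_i}$. It is surjective by the first part.

Let $B\subseteq U'$ be the union of the images of the $\sigma_i$. Then $A\subseteq f'^*B$, and $P_{/A}\to X'_{/B}$ is surjective. These two properties identify $B$ with $\exists A$, and they are stable under pullback in $U'$. $\square$

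***Proof of Lemma 3.5.*** Call $r:F\to G$ a *$k$-equivalence* if $(G_{/U})_{\le k}\simeq(F_{/r^*U})_{\le k}$ for all $U$. The reflection $F\to F^{(n)}$ is an $(n-1)$-equivalence: the condition holds for $(n-1)$-truncated $U$, and both sides take colimits in $U$ to limits.

By (T2), it suffices to show that a base change $r':F'\to G'$ of a $k$-equivalence $r$ is a $k$-equivalence. We use induction on $k\ge-1$. Slices of $r'$ are again base changes, so we need only treat $U=1$.

First we prove full faithfulness. The morphism $r$ is an open surjection, so $r'$ is surjective by Lemma 3.4. This settles $k=-1$.

Let $k\ge0$ and $A\in G'_{\le k}$. By induction, $r'$ is a $(k-1)$-equivalence. Paths between two maps $U\to A$ are sections of a $(k-1)$-truncated object over $U$. Hence the unit $A\to r'_*r'^*A$ is a monomorphism.

The graph of any $a:r'^*U\to r'^*A$ is $(k-1)$-truncated over $r'^*(U\times A)$. It is thus the inverse image of some $U_1\to U\times A$. The map $U_1\to U$ is an epimorphism, and over it $a$ comes from $U_1\to A$. So the unit is also an epimorphism.

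The essential image is now closed under colimits in $F'_{\le k}$. By Lemma 3.3, it remains to see that it contains the $k$-truncation of each rectangle $V\times_UV'$. By hypothesis, $V\to r^*U$ factors through a $k$-connected map $V\to r^*U_1$, for some $U_1\to U$. The rectangle then has the same $k$-truncation as $r'^*(U_1\times_UV')$. $\square$

***Proof of Proposition 4.5.*** For a simplicial set $C$, let $T(C)$ be the set of pairs $t=(S,\gamma)$ with $S\subset\mathbb N$ finite and nonempty and $\gamma:N(S^{op})\to C$. Put $t'\le t$ when $t'$ extends $t$. Evaluation at $\max S$ defines a natural map $u:NT(C)\to C$.

*Step 1: restriction of presheaves along $u$ is fully faithful.* The functor $NT$ preserves colimits and monomorphisms, and fully faithful functors are closed under limits. Induction on skeleta reduces us to $C=\Delta^m$.

In that case $(u_!u^*yb)(a)$ is the nerve of the poset $\{t:a\le ut\le b\}$. We must show that it is contractible when $a\le b$. Given a finite subposet, choose $N$ above all the sets $S$ which occur in it. Let $t^+$ extend $t$ by $N\mapsto a$. The inequalities $t\ge t^+\le(\{N\},a)$ contract this subposet, as required.

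*Step 2: the same holds for the slices.* Let $C$ be a quasi-category, fix $t=(S,\gamma)$, and consider $u_t:T(C)_{/t}\to C_{/ut}$. Forgetting the added indices below $\max S$ is a reflective localization, and $u_t$ factors through it. Its image is isomorphic to $T(C_{/\gamma})^{\triangleright}$. Let $w:T(C_{/\gamma})^{\triangleright}\to C_{/ut}$ be the induced map.

The map $w$ sends the cone point to a terminal object $1$. Away from the cone point, restriction along $w$ is fully faithful, by Step 1 and the equivalence $C_{/\gamma}\simeq C_{/ut}$. Writing an underline for constant presheaves, we get
$$\mathrm{Map}(w^*A,w^*B)\simeq\mathrm{Map}(A,B)\times_{\mathrm{Map}(\underline{A(1)},B)}\mathrm{Map}(A(1),B(1))\simeq\mathrm{Map}(A,B).$$
So $u_t^*$ is fully faithful.

*Step 3: conclusion.* In the projection formula for $u$ we may take $G=yt$, since both sides preserve colimits. We may then replace $B$ by $y(ut)$ and $A$ by its pullback. The formula now says that the counit $u_{t!}u_t^*A\to A$ is invertible, which is Step 2. With Step 1, this shows that $\mathcal P(T(C))\to\mathcal P(C)$ is contractible.

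Each common extension of $(S,\gamma)$ and $(S',\gamma')$ extends a unique common extension defined on $S\cup S'$. So $\mathcal P(T(C))$ is a locale, by Lemma 3.1.

Finally, write $X$ as sheaves on a site $C$, and put $L=\mathcal P(T(C))\times_{\mathcal P(C)}X$. It is obtained from a locale by inverting monomorphisms, so it is a locale. It is contractible over $X$ by Theorem 4.2. $\square$
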